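\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{cy}[lm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of Hall's theorem for iterated centralizer extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Brown and Kharlampovich: any finitely generated subgroup of an iterated centralizer extension of a free group can be enlarged to a subgroup of finite index, avoiding a prescribed element outside it, by free products with $\Z$ and extensions of centralizers. The original proof carries a strengthening of Wilton's tameness condition through an induction. We show, by ping-pong on a tree, that the theorem can serve as its own induction hypothesis. We also recover its consequences for limit groups, including separation in the Zariski topology and polynomial bounds for separability.
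\end{abstract}

\section{Introduction}

\noindent An \textit{extension of a centralizer} of a group $P$ is an amalgam $P*_D(D\times\Z^k)$, where $D$ is the centralizer of a non-trivial element of $P$. A group reached from a finitely generated free group by finitely many such extensions is an \textit{ICE group}. If we start from a group $H$ and also allow free products with $\Z$, we get the \textit{$H$-GICE groups}. Hall \cite{Hall} showed that a finitely generated subgroup of a free group is a free factor of a finite-index subgroup, which can be chosen to miss any given element outside it. Wilton \cite{Wilton} proved this for limit groups, with ``retract'' in place of ``free factor''. Brown and Kharlampovich \cite{BK} then obtained the following sharper statement, of which we give a new proof.

\begin{theorem}\label{main}
If $H$ is a finitely generated subgroup of an ICE group $G$ and $S\subset G-H$ is finite, then $H$ lies in a finite-index subgroup $K\leq G$ which is an $H$-GICE group and is disjoint from $S$.
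\end{theorem}

\noindent The next three results are also from \cite{BK}. In all of them $L$ is a limit group and $H\leq L$ is finitely generated.

\begin{cy}\label{sub}
Every $g\in L-H$ is avoided by a finite-index subgroup $K\leq L$ which contains $H$ and is contained in an $H$-GICE group.
\end{cy}

\begin{theorem}\label{res}
If $H$ is non-abelian, every $g\in L-H$ is avoided by a finite-index subgroup $K\leq L$ which contains $H$ and is fully residually $H$.
\end{theorem}

\begin{theorem}\label{zar}
There is a faithful finite-dimensional complex representation $\rho$ of $L$ for which the Zariski closure of $\rho(H)$ meets $\rho(L)$ exactly in $\rho(H)$.
\end{theorem}

\begin{cy}\label{poly}
Fix a word length $\|\cdot\|$ on $L$. There is $N$ such that every $g\in L-H$ is separated from $H$ in a quotient of $L$ of order at most $\max\{2,\|g\|\}^N$.
\end{cy}

The proof of Theorem \ref{main} in \cite{BK}, the only one we know of, modifies Wilton's construction. Fisher and Morales \cite{FM} adapt the same construction to prove the $L^2$-Hall property. The difficulty is that finite covers of the vertex spaces must be chosen so that their edge circles have matching degrees. To arrange this, Wilton proves by induction a stronger statement, \textit{tameness}, about a subgroup together with a family of loops. His inductive step must therefore follow the elevations of these loops through a graph of spaces, make them ``disparate'' and close them up \cite[Section 2]{Wilton}. The proof in \cite{BK} imports this theory and strengthens tameness further.

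Our observation is that no stronger statement is needed. Degrees can be matched once we know that a subgroup $H$ of the previous group in the induction generates a free product with high powers of certain elements. But Theorem \ref{main} already holds in that group, and gives a chain $H=K_0<\dots<K_r$ ending in a subgroup of finite index. Look at the first $K_j$ which contains a power of the given element. In the Bass--Serre tree of $K_j$ the whole of $H$ \textit{fixes a vertex}, and the free product follows by elementary ping-pong. Tameness, elevations of hyperbolic loops and disparity thus drop out of the proof. Neither Hall's theorem nor Wilton's is assumed; the induction starts from the trivial group.

The remaining outline (take a core, make it finite, complete it) is that of Stallings \cite{St}, as developed in \cite{Wilton} and \cite{BK}. We carry it out in full with permutation actions. Our pre-actions are the pre-covers of \cite{Gi1,Wilton} in another language; the name is borrowed from a similar notion in \cite{FLMS}. The free product statement, Proposition \ref{many}, is of a familiar kind. It is implicit in the strong tameness of \cite{BK}, and is close to the combination theorems of Gitik \cite{Gi2} and Mart\'inez-Pedroza \cite{MP} for quasiconvex subgroups. What we add is its derivation from the induction hypothesis.

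Sections \ref{seczar} and \ref{secpoly} are included for completeness. They use the diagonal representation of Louder, McReynolds and Patel \cite{LMP} and need only a virtual retraction. That this suffices for Theorem \ref{zar} is known; see \cite{KV} and \cite[Lemma 3.6]{DT}. We do not repeat Jaikin-Zapirain's deduction from Theorem \ref{main} of the geometric Hanna Neumann conjecture for hyperbolic limit groups \cite[Section 6]{BK}.

\section{Preliminaries}

\begin{df}
A \textit{limit group} is a finitely generated group in which every finite subset is mapped injectively by some homomorphism to a free group. A group $K\geq H$ is \textit{fully residually $H$} if every finite subset of $K$ is mapped injectively by some retraction $K\to H$.
\end{df}

\noindent We use Bass--Serre theory \cite{Serre} and the following standard facts; see \cite{CG} for background.

\begin{enumerate}
\item[(L1)] A limit group is torsion-free, and none of its non-trivial elements is conjugate to its inverse. Centralizers of non-trivial elements are abelian and malnormal. In particular, commuting non-trivial elements have the same centralizer.

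\item[(L2)] If $E$ is an abelian subgroup of a limit group and $c\neq1$ commutes with no non-trivial element of $E$, then $\gen{E,c}=E*\gen c$.

\item[(L3)] An extension of a centralizer of a limit group $P$ is fully residually $P$ (\cite{Lyndon}, \cite[Lemma 3.7]{KMS}). Hence ICE groups are limit groups.

\item[(L4)] Every ICE group can be built by extending only cyclic centralizers \cite[Remark 1.14]{Wilton}.
\end{enumerate}

\noindent To see (L2), take an alternating word in elements $e_i\in E-\{1\}$ and non-trivial powers of $c$, and map to a free group so that every $[e_i,c]$ survives. The image of $E$ is cyclic. Its generator and the image of $c$ do not commute, so they form a basis of a free subgroup, and the word survives. Fact (L4) is a convention in \cite{BK}. It holds because a non-cyclic centralizer is conjugate to an abelian group $D\times\Z^k$ created at an earlier stage, and extending it amounts to increasing $k$.

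\begin{df}
An \textit{elementary extension} of $P$ is a group $P*_D(D\times\gen t)$, where $\gen t\cong\Z$ and $D$ is any abelian subgroup of $P$, possibly trivial. We write $H\prec K$ if there is a chain $H=K_0<\dots<K_r=K$, $r\geq0$, of elementary extensions.
\end{df}

\begin{lm}\label{prec}
\begin{enumerate}
\item If $H\prec K$ and $H\leq P$, then $P\prec P*_HK$.
\item If an elementary extension $P*_D(D\times\gen t)$ lies in a limit group, then $D=C_P(d)$ for all $d\in D-\{1\}$. Hence a limit group $K$ with $H\prec K$ is an $H$-GICE group.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), use the chain $P*_HK_i$. For (2), an element of $C_P(d)$ commutes with $t$ by (L1), so it lies in $D$ by the normal form theorem.
\end{proof}

\begin{df}(cf.\ \cite{BK})
A group $G$ has a \textit{local GICE structure} if, whenever $H\leq G$ is finitely generated and $S\subset G-H$ is finite, some finite-index subgroup $K$ satisfies $H\prec K$ and $K\cap S=\emptyset$. Equivalently, $K$ can be chosen so that a given finite subset of $H\backslash G$ injects into $K\backslash G$.
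\end{df}

\noindent A finitely generated free abelian group has a local GICE structure: choose $E$ so that $H\times E$ has finite index, and take $K=H\times\{x^n:x\in E\}$ with $n$ large.

\begin{df}
Let $G=A*_CB$. A \textit{pre-action} of $G$ is a set $X=X_A\cup X_B$ with a base point $x_0\in X_A$ and right actions of $A$ on $X_A$ and of $B$ on $X_B$, such that the two actions of $C$ preserve $X_C=X_A\cap X_B$ and agree there. Its \textit{graph} has a vertex for each $A$-orbit and a vertex for each $B$-orbit. Each $C$-orbit in $X_C$ is an edge, joining the two orbits that contain it. We require this graph to be connected.

A \textit{path} in $X$ is a sequence of consecutive steps $y\mapsto yg_i$, each using one of the two actions. Its \textit{label} is $g_1\cdots g_l\in G$. The labels of the closed paths at $x_0$ form a subgroup $\pi(X)\leq G$.
\end{df}

\noindent If $X_A=X_B$, then $G$ acts on $X$ and $\pi(X)$ is the stabilizer of $x_0$. In general, write $G_v=A$ or $B$ according to the type of the vertex $v$. Choose a point $x_v$ in each vertex, with $x_{v_0}=x_0$ for $v_0=x_0A$, and a point $x_e$ in each edge. For an edge $e$ at $v$ choose $g_{ve}\in G_v$ with $x_vg_{ve}=x_e$. The stabilizers $H_v\leq G_v$ of $x_v$ and $H_e\leq C$ of $x_e$, with the maps $c\mapsto g_{ve}cg_{ve}^{-1}$ from $H_e$ to $H_v$, form a graph of groups. We identify the orbit $v$ with $H_v\backslash G_v$. The next lemma is standard covering theory \cite{Bass}.

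\begin{lm}\label{pi}
The fundamental group of this graph of groups is $\pi(X)$.
\end{lm}

\begin{proof}
Map each $H_v$ to $G$ by inclusion, and map an edge $e$ traversed from $v$ to $w$ to $g_{ve}g_{we}^{-1}$. This respects the edge relations. A loop $h_0e_1h_1\cdots e_lh_l$ through the vertices $v_0,v_1,\dots,v_l=v_0$ goes to $k_0\cdots k_l$, where
$$k_i=g_{v_ie_i}^{-1}h_ig_{v_ie_{i+1}}\in G_{v_i}$$
and the undefined factors at the two ends are omitted. This is the label of a closed path $x_0,x_{e_1},\dots,x_{e_l},x_0$. Any closed path can be put in this form without changing its label: merge consecutive steps that use the same action, and slide each point where the action changes along its $C$-orbit. So the image is $\pi(X)$.

If $0<i<l$ and $k_i\in C$, then $e_i$ and $e_{i+1}$ are the same $C$-orbit and $k_i\in H_{e_i}$, so the loop is not reduced. By the normal form theorem for $A*_CB$, non-trivial reduced loops therefore have non-trivial images.
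\end{proof}

\section{Proof of Theorems \ref{main}, \ref{res}}

\noindent We first produce free products, with one element and then with several. After that we carry out the inductive step.

\begin{lm}\label{one}
Let a limit group $K=P*_D(D\times\gen t)$ be an elementary extension of $P$. If $1\neq c\in K$ and $C_K(c)\cap P=1$, then $\gen{P,c^n}=P*\gen{c^n}$ for some $n\geq1$.
\end{lm}

\begin{proof}
Let $v$ be the vertex of the Bass--Serre tree corresponding to $P$. By Lemma \ref{prec}(2) and (L1), $D$ is malnormal in $P$. So only the identity fixes two edges at $v$, and hence only the identity fixes a segment of length three. For an edge $e$, let $U(e)$ be the set of vertices that $e$ separates from $v$. Then $pU(e)=U(pe)$ for $p\in P$, and distinct edges at the same distance from $v$ give disjoint sets.

By (L1) we may replace $c$ by a positive power. It is enough to find an abelian subgroup $E\leq P$ and a set of vertices $U\not\ni v$, with complement $U'$, such that for $Q=\gen{E,c}$ we have
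\begin{equation}\label{pp}
pU\subset U'\quad(p\in P-E),\qquad qU'\subset U\quad(q\in Q-E).
\end{equation}
Indeed, an alternating product $q_1p_1\cdots p_{k-1}q_k$ of such elements then moves $v$ into $U$, so it is not in $P$. Thus $\gen{P,c}=P*_EQ$. This is $P*\gen c$, because $Q=E*\gen c$ by (L2).

Suppose that $c$ is elliptic. Among the vertices fixed by non-trivial powers of $c$, let $w$ be one closest to $v$, and pass to a power fixing $w$. By hypothesis $w\neq v$. Let $e$ be the last edge of $[v,w]$, let $E$ be its stabilizer in $P$, and put $U=U(e)$. The first half of (\ref{pp}) is clear. The stabilizer of $e$ in $Q$ is also $E$. If $E=1$, this follows from the choice of $w$; otherwise it holds because this stabilizer is abelian and contains the non-trivial free factor $E$ of $Q$. So each $q\in Q-E$ fixes $w$ and moves $e$, which gives the second half.

Suppose that $c$ is hyperbolic. Let $r_+,r_-$ be the rays from $v$ to the two ends of its axis, and let $e_\pm$ be the $k$-th edge of $r_\pm$, where $k\geq3$. These edges have trivial stabilizers in $P$. For large $k$ they lie on the axis, and we claim that they lie in different $P$-orbits. An element $p\in P$ with $pe_+=e_-$ takes the first three edges of $r_+$ to those of $r_-$, so it does not depend on $k$. If it exists for arbitrarily large $k$, then $pr_+=r_-$. But then $pcp^{-1}c$ fixes a subray of $r_-$, so $pcp^{-1}=c^{-1}$, contrary to (L1).

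Hence for large $k$ the first half of (\ref{pp}) holds with $E=1$ and $U=U(e_+)\cup U(e_-)$. The set $U'$ consists of the vertices whose projection to the axis lies between $e_-$ and $e_+$. So the second half holds once $c$ is replaced by a high power.
\end{proof}

\begin{prop}\label{many}(\textit{Adjoining powers freely})
Let $A$ be a limit group with a local GICE structure, and let $H\leq A$ be finitely generated. Let $u_1,\dots,u_m$ be non-trivial elements with $C_A(u_i)=\gen{u_i}$ and $H\cap\gen{u_i}=1$, such that no two of the $\gen{u_i}$ are conjugate by an element of $H$. Then for some $n\geq1$, and hence for all its multiples,
$$\gen{H,u_1^n,\dots,u_m^n}=H*\gen{u_1^n}*\dots*\gen{u_m^n}.$$
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Choose positive powers $s_i$ of $u_i$, for $i<m$, which generate a free product with $H$, and put
$$M_k=H*\gen{s_1^k}*\dots*\gen{s_{m-1}^k}\leq A .$$

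We claim that $M_k\cap\gen{u_m}=1$ for large $k$. Let $y$ generate $M_1\cap\gen{u_m}$; we may assume $y\neq1$. It suffices to find one syllable $s_i^a$, $a\neq 0$, which occurs in the normal form in $M_1$ of every $y^j$, $j\geq1$, for then any $k>|a|$ will do. Write the sequence of syllables of $y$ as $pzp^{-1}$, with $p$ as long as possible. If $z$ has at least two syllables, then the normal form of $y^j$ begins with $p$ followed by the first two syllables of $z$, and one of these two is outside $H$. If $z$ is a single syllable, then $y^j$ has normal form $pz^jp^{-1}$, and $p$ has a syllable outside $H$. For otherwise $p\in H$, and either $y\in H$ or $\gen{u_m}=C_A(y)=p\gen{u_i}p^{-1}$ for some $i<m$. This proves the claim.

Fix such a $k$. The local GICE structure gives a chain of elementary extensions $M_k=K_0<\dots<K_r$ with $K_r$ of finite index in $A$. Let $K_j$ be the first term containing a positive power $c$ of $u_m$. Then $j\geq1$, and $C_A(c)=\gen{u_m}$ meets $K_{j-1}$ trivially. By Lemma \ref{one}, a positive power of $c$ generates a free product with $K_{j-1}$, and so with its subgroup $M_k$. Take for $n$ a common multiple of the exponents obtained.
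\end{proof}

\begin{prop}\label{step}(\textit{The inductive step})
Let $A$ be a limit group with a local GICE structure, and let $C=\gen u\leq A$ be either trivial or equal to $C_A(u)$. Let $B=C\times T$ with $T\cong\Z^k$. Then $G=A*_CB$ has a local GICE structure.
\end{prop}

\begin{proof}
Let $H\leq G$ be finitely generated and let $S\subset G-H$ be finite. Write the elements of $S$ and of a finite generating set of $H$ as words in $A\cup B$. Read these words in $H\backslash G$, starting from $x_0=H$, and let $\Delta\ni x_0$ be the finite set of points visited. Then $X_A=\Delta A$ and $X_B=\Delta B$ form a pre-action $X$ with $\pi(X)=H$ and $\Delta\subset X_C$.

Its graph has finitely many vertices. It has finitely many edges too, since by Lemma \ref{pi} its fundamental group is a quotient of $H$. Each $H_v$ is finitely generated: by the normal form theorem, it is generated by the incident cyclic edge groups and by the finitely many of its elements needed to spell the generators of $H$.

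We turn $X$ into a finite $G$-set in three steps. Each change $X\to X'$ will take paths to paths with the same labels, be injective on $\Delta$, and satisfy $\pi(X)\prec\pi(X')$. After each change we write $X$ for $X'$.

\medskip\noindent\textit{Step 1: making the edges finite.}
If $C=1$ there is nothing to do. Otherwise, for an edge $e$ with $A$-vertex $v$, put $u_e=g_{ve}ug_{ve}^{-1}$. Let $e,f$ be edges at $v$, and let $H_v\leq P\leq A$. The image of $e$ in $P\backslash A$ has $[\gen{u_e}:P\cap\gen{u_e}]$ points. The images of $e$ and $f$ coincide exactly when $Pg_{ve}C=Pg_{vf}C$. Since $C$ is malnormal in $A$, this happens exactly when $\gen{u_e}$ and $\gen{u_f}$ are conjugate by an element of $P$.

Taking $P=H_v$, we see that Proposition \ref{many} applies to $H_v$ and the elements $u_{e_1},\dots,u_{e_m}$, where $e_1,\dots,e_m$ are the infinite edges at $v$. So there is an arbitrarily large $n$ such that, at every $A$-vertex,
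$$H_v':=\gen{H_v,u_{e_1}^n,\dots,u_{e_m}^n}=H_v*\gen{u_{e_1}^n}*\dots*\gen{u_{e_m}^n}.$$
For each edge $e$ at $v$, a non-trivial power of $u_e$ lies in one of these factors, namely in $F_e=H_v$ if $e$ is finite and in $F_e=\gen{u_e^n}$ if not. If $h\in H_v'$ and $h\gen{u_e}h^{-1}=\gen{u_f}$, then $hF_eh^{-1}\cap F_f\neq1$. Thus $F_e=F_f$ and $h\in F_e$. It follows that $e=f$, and also that $H_v'\cap\gen{u_e}=F_e\cap\gen{u_e}$. Hence in $H_v'\backslash A$ \textit{the edges at $v$ stay distinct, the finite ones keep their size, and the infinite ones acquire size $n$}.

At a $B$-vertex $w$ all edges have stabilizer $H_w\cap C$. Call $w$ \textit{open} if this is trivial. Put $H_w'=H_w\times\gen{u^n}$ if $w$ is open, and $H_w'=H_w$ otherwise. The statement in italics holds at $w$ too, since $H_w'C=H_wC$, and $H_w'\cap C=\gen{u^n}$ for open $w$. So the new orbits glue along the images of the edges to give a pre-action $X'$ with the same graph and the same elements $g_{ve}$. Two points of $X_C$ are identified only if they lie on one infinite edge and differ by a power of $u^n$. Thus $\Delta$ injects when $n$ is large.

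Compare the presentations given by Lemma \ref{pi}. The presentation of $\pi(X')$ has a new generator $z_w=u^n$ for each open $w$, with relations $[z_w,H_w]=1$. For each infinite edge $e$ it also has one new generator $u_e^n$ and one new relation. This relation equates $u_e^n$ with the generator $z_w$ at the other end of $e$, conjugated by the stable letter of $e$ if there is one. Eliminating the $u_e^n$ leaves
$$\pi(X')=\gen{\pi(X),\ z_w\ (w\text{ open})\mid [z_w,H_w]=1},$$
so $\pi(X)\prec\pi(X')$.

\medskip\noindent\textit{Step 2: making the vertices finite.}
Now $X_C$ is finite, and both $A$ and $B$ have local GICE structures. So for any vertex $v$ there is a finite-index subgroup $H_v'\leq G_v$ such that $H_v\prec H_v'$ and $v\cap X_C$ injects into $H_v'\backslash G_v$. Replacing $v$ by this finite orbit changes neither the graph nor $X_C$. Therefore $\pi(X')=\pi(X)*_{H_v}H_v'$, and $\pi(X)\prec\pi(X')$ by Lemma \ref{prec}(1).

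Do this at every $B$-vertex, so that $X_B$ becomes finite. Next, extend each $C$-orbit $D\backslash C$ in $X_B-X_A$ to a new $A$-orbit $D\backslash A$. This adds a leaf whose vertex group equals its edge group $D$, so $\pi(X)$ is unchanged, and $X_C=X_B$ is still finite. Then make the replacement at every $A$-vertex. Now $X=X_A$ is finite.

\medskip\noindent\textit{Step 3: completing the action.}
Make each $C$-orbit $D\backslash C$ in $X-X_B$ into a $B$-orbit by letting $T$ act trivially. This adds a leaf with vertex group $D\times T$ and edge group $D$, so
$$\pi(X)\prec\pi(X)*_D(D\times T)=\pi(X').$$

At the end $X_A=X_B$ is a finite $G$-set. The stabilizer $K=\pi(X)$ of $x_0$ has finite index, and $H\prec K$. Since $\Delta$ has been mapped injectively, no element of $S$ fixes $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (L4), $G$ is reached from the trivial group by finitely many amalgams as in Proposition \ref{step}; the initial free group is built with $C=1$ and $T=\Z$. All the groups along the way are limit groups by (L3). So $G$ has a local GICE structure, and Lemma \ref{prec}(2) finishes the proof.
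\end{proof}

\begin{proof}[Proof of Corollary \ref{sub} and Theorem \ref{res}]
By a theorem of Kharlampovich and Myasnikov \cite{KM}, $L$ embeds in an ICE group. Apply Theorem \ref{main} there and intersect the resulting subgroup with $L$. This gives Corollary \ref{sub}.

Retractions can be composed and restricted. So for Theorem \ref{res} it suffices to know that each step of a GICE chain, applied to a non-abelian limit group $P$, gives a fully residually $P$ group. For an extension of a centralizer this is (L3). For $P*\Z$, choose non-commuting $u,a\in P$ and extend $C_P(u)$ by a letter $t$. The element $ta$ is hyperbolic. An element of $P$ commuting with it fixes an unbounded set in the Bass--Serre tree, and is therefore trivial. By Lemma \ref{one} the extension contains $P*\Z$, and (L3) applies again.
\end{proof}

\noindent{\bf Example.} Let $A=F(a,b)$, $C=\gen a$ and $B=\gen a\times\gen t$. Take $H=\gen{b^2,tbt^{-1}}$, $S=\{t\}$ and $\Delta=\{x_0,x_0t\}$. There are two $A$-vertices, with groups $\gen{b^2}$ and $\gen b$. Each is joined by an infinite edge to a single $B$-vertex with trivial group. Step 1 works with $n=1$ and gives $H*\gen a$. Step 2 enlarges the $B$-vertex group to $\gen{a,t^2}$ and the first $A$-vertex group to $\gen{a,b^2}*\gen{bab^{-1}}$. Three points remain: $x_0$, $x_0t$ and $x_0b$. Step 3 lets $t$ fix the last one. We obtain the subgroup
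$$K=H*\gen{a,t^2}*b\gen{a,t}b^{-1},$$
which has index $3$ and does not contain $t$.

\section{Proof of Theorem \ref{zar}}\label{seczar}

Killing the new generators retracts any $H$-GICE group onto $H$. So by Corollary \ref{sub} there are a finite-index subgroup $K\leq L$ and a retraction $r:K\to H$. Note that $H=\{g\in K:r(g)=g\}$.

Recall that there is an embedding $\sigma:L\to SL(2,\C)$. Indeed, $L$ embeds in an ultrapower of a free subgroup of $SL(2,\Z)$. The matrix entries generate a finitely generated domain of characteristic zero, and this embeds in $\C$.

Let $K$ act on $W=\C^2\oplus\C^2$ by $\sigma\oplus(\sigma\circ r)$, and let $\rho:L\to GL(V)$ be the induced representation. It is faithful, and $\rho(g)$ preserves $W\subset V$ exactly when $g\in K$. The elements of $GL(V)$ that preserve $W$ and act on it by a matrix of the form $M\oplus M$ make up a Zariski closed set. This set contains $\rho(g)$ if and only if $g\in K$ and $\sigma(g)=\sigma(r(g))$, that is, if and only if $g\in H$. \qed

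\section{Proof of Corollary \ref{poly}}\label{secpoly}

We use a theorem of Bou-Rabee and McReynolds \cite[Theorem 1.1]{BM}: in a finitely generated subgroup of $GL(d,\C)$, every non-trivial element survives in a finite quotient whose order is bounded by a fixed polynomial in its word length.

Keep $K$ and $r$ as above, and put $m=[L:K]$. If $g\notin K$, the action on the cosets of $K$ gives a quotient of order at most $m!$ that separates $g$ from $H$. If $g\in K-H$, then $g^{-1}r(g)$ is non-trivial and has length $O(\|g\|)$ in $K$. So there is a homomorphism $\psi$ from $K$ to a finite group $Q$, of order polynomially bounded in $\|g\|$, with $\psi(g)\neq\psi(r(g))$.

Let $R=\ker\psi\cap\ker(\psi\circ r)$. The maps $\psi$ and $\psi\circ r$ agree on $HR$, so $g\notin HR$. Since $R$ is normal in $K$, it has at most $m$ conjugates in $L$, each of index at most $m|Q|^2$. The quotient of $L$ by their intersection separates $g$ from $H$ and has order at most $(m|Q|^2)^m$. \qed

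\end{document}
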